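\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Vect}{span}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
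\newtheorem{Def}{Definition}[section]

\title{Isometric immersions of compact symmetric spaces\\ in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an irreducible Riemannian symmetric space of compact type, with dimension $n$ and rank $r\geq 2$.
We prove that an open subset of $M$ can be isometrically immersed in $\R^{2n-2}$ if and only if $M$ is locally
$\Sp(r)$, $\Sp(r)/\Un(r)$, or a quaternionic Grassmannian $\Gr_r(\H^{2r+a})$ with $a(2a-1)<2r$.
For these spaces, Kobayashi's standard embedding has the least possible codimension, even locally, and it is rigid.
We also obtain the least codimension for $\Gr_r(\C^{2r})$, and we determine it to within three units for all the spaces of rank at least $2$
with a root system of type $A$.

These results follow from a description of the solutions $\alpha$ of the Gauss equation in which every operator
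$\alpha(x,-)$ has a kernel of dimension at least $2$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

The \textbf{class number} $\cl(M)$ of an $n$-dimensional Riemannian manifold $M$ is the least integer $p$ such that some nonempty
open subset of $M$ has a smooth isometric immersion in $\R^{n+p}$. For a general metric it is quadratic in $n$.
In 1968, Kobayashi \cite{Kobayashi} constructed equivariant isometric embeddings for a large family of compact symmetric spaces, the symmetric $R$-spaces,
and their codimension is often close to $n$.

Which symmetric spaces can be immersed with so small a codimension? Do Kobayashi's embeddings have the least possible codimension,
even locally? Agaoka and Kaneda have studied these questions in a long series of articles (see \cite{AKsurvey} for their statement of the problem).
We answer both of them in codimension at most $n-2$, for every irreducible symmetric space of compact type and rank at least $2$.

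Let $M$ be such a space, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition of the simple Lie algebra of its noncompact dual.
We identify a tangent space of $M$ with $\fp$, and we equip $\fg$ with the Cartan inner product that extends the metric of $M$.
The second fundamental form of an isometric immersion is then an object of the following kind.

\begin{Def}
A \textbf{solution} is a symmetric bilinear mapping $\alpha:\fp\times\fp\to N$, where $N$ is a finite-dimensional Euclidean space, that satisfies the Gauss equation
\begin{equation}\label{eq:gauss}
\ip{\alpha(x,z)}{\alpha(y,u)}-\ip{\alpha(x,u)}{\alpha(y,z)}=\ip{[x,y]}{[z,u]}.
\end{equation}
We write $\alpha_x:=\alpha(x,-)$. The \textbf{corank} of $\alpha$ is the least value of $\dim\Ker\alpha_x$ for $x\in\fp$.
A symmetric bilinear mapping is \textbf{flat} when the left-hand side of \eqref{eq:gauss} vanishes identically.
\end{Def}

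The corank is at least $n-\dim N$. An immersion with low codimension thus yields a linear space of noninjective operators, and this is the object we will study.

\subsection{The standard embeddings}\label{section:standard}

By Cartan's classification \cite[Chapter X]{Helgason}, three families of spaces have a restricted root system of type $C_r$ or $BC_r$ with $r\geq 2$.
Each of them has a \textbf{standard embedding}, which is equivariant and, after rescaling, isometric.
We list its codimension $p_0$ and its second fundamental form $\alpha_0$, the latter up to a scalar factor.
\begin{itemize}
\item A Hermitian symmetric space, with complex structure $J$, is an adjoint orbit. Here $\alpha_0(x,y)=[x,Jy]$ and $p_0=\dim\fk$.
\item The group $\Sp(r)$ lies in $\Mat_r(\H)$. Here $\alpha_0(x,y)=xy+yx$ and $p_0=n-2r$.
\item The Grassmannian $\Gr_r(\H^{2r+a})$, with $a\geq 0$, is a set of orthogonal projections. It lies in the affine space of all Hermitian matrices with trace $r$.
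Here $\fp=\Mat_{r+a,r}(\H)$,
$$\alpha_0(x,y)=(xy^*+yx^*,\,-x^*y-y^*x)\quad\text{and}\quad p_0=n+a(2a-1)-2r-1 .$$
\end{itemize}
In each case the values of $\alpha_0$ span the normal space $N_0$. We call $\alpha_0$ the \textbf{standard solution}.

\subsection{Earlier results}

The first general lower bounds of Agaoka and Kaneda came from the rank of the curvature transformations \cite{AK84}.
They later introduced the \emph{pseudo-nullity} $p(M)$, which is the greatest dimension of a subspace $W$ of $\fp$ such that $[W,W]$ centralizes
a maximal abelian subspace of $\fp$ \cite{AK94,AK04}. They proved that
$$\cl(M)\geq n-p(M).$$
As far as we know, this is the best general bound in the literature. Since $p(M)\geq r$, it can never give more than $n-r$.

To our knowledge, the irreducible spaces of compact type with a published class number are the spheres,
the spaces $\Sp(r)/\Un(r)$ \cite{AK84}, the groups $\Sp(r)$ \cite{Agaoka,AK98}, and the quaternionic and octonionic projective planes \cite{AKplanes}.
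The standard embeddings of $\Sp(r)$ and $\Sp(r)/\Un(r)$ are also known to be locally rigid \cite{AKSp,AKCI}.

For the sphere there is a more precise result, due to O'Neill \cite{ONeill} (see also Moore \cite{Moore}): every solution with $\dim N\leq n-2$
is the orthogonal sum of the umbilical solution and of a flat form. We will prove its counterpart in higher rank.

\subsection{The main results}

\begin{theo}[Splitting theorem]\label{theo:splitting}
Let $M$ be an irreducible symmetric space of compact type with rank $r\geq 2$, and let $\alpha:\fp\times\fp\to N$ be a solution with corank at least $2$.
Then the root system of $M$ has type $C_r$ or $BC_r$. Moreover, there are a linear isometric embedding $\iota:N_0\to N$ and a flat form $\alpha'$,
with values in $\iota(N_0)^\perp$, such that
$$\alpha=\iota\circ\alpha_0+\alpha'.$$
\end{theo}

\begin{theo}[Classification in codimension at most $n-2$]\label{theo:main}
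Let $M$ be an irreducible symmetric space of compact type, with dimension $n$ and rank $r\geq 2$.
\begin{enumerate}[(a)]
\item One has $\cl(M)\leq n-2$ if and only if $M$ is locally homothetic to $\Sp(r)$, to $\Sp(r)/\Un(r)$, or to $\Gr_r(\H^{2r+a})$ with $a(2a-1)<2r$.
\item For each of these spaces $\cl(M)=p_0$. Every isometric immersion of a connected open subset in $\R^{n+p_0}$ is the restriction of the standard embedding,
followed by a Euclidean isometry.
\end{enumerate}
\end{theo}

Hence $\cl(M)\geq n-1$ for all the other spaces, which is strictly better than the pseudo-nullity bound for every one of them.
For example, no open subset of a compact simple Lie group $G$ can be isometrically immersed in dimension $2\dim G-2$, unless $G$ is locally isomorphic to some $\Sp(r)$.
For several families the new bound is exact or almost exact.

\begin{cor}\label{cor:values}
Let $r\geq 2$.
\begin{enumerate}[(a)]
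\item If $a(2a-1)\leq 2r$ and $s:=2r+a$, the least dimension of a Euclidean space in which $\Gr_r(\H^s)$ has a local isometric immersion is $2s^2-s-1$.
\item For $\Gr_r(\C^{2r})$, this least dimension is $4r^2-1$.
\item If $M$ is $\SU(r+1)/\SO(r+1)$, $\SU(r+1)$, $\SU(2r+2)/\Sp(r+1)$ or $E_6/F_4$, then $n-1\leq\cl(M)\leq n+2$.
\end{enumerate}
\end{cor}

We do not determine the exact class number of the remaining spaces, and we do not consider the spaces of rank $1$.

\subsection{The method of proof}

As in the work of Agaoka and Kaneda, we study the kernel $W$ of $\alpha_H$ for a regular element $H$ of a maximal abelian subspace $\fa$.
Their bound expresses the fact that $[W,W]$ centralizes $\fa$. We obtain much more by choosing $H$ so that $\alpha_H$ has the greatest possible rank.
A classical lemma on spaces of operators with bounded rank then shows that the subspaces obtained by letting the various root spaces of $\fk$ act on $W$
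are \emph{linearly independent}. In addition, when $\fa$ is in general position, the numerical invariants of $W$ are invariant under the Weyl group.
If $\dim W\geq 2$, these two constraints force $W$ into the sum of the long root spaces of a system of type $C$ or $BC$.

We then compare $\alpha$ with $\alpha_0$ by subtracting their Gram forms, a device used by Moore \cite{Moore} in constant curvature.
The difference is a quartic form on $\fp$. We prove, mostly by convexity, that it is invariant under the translations of $W$, and the splitting follows.

\subsection{Plan of the article}

Section \ref{section:roots} collects the facts we need on restricted roots. Section \ref{section:kernel} establishes the two constraints on $W$,
and Section \ref{section:locate} uses them to locate $W$. The splitting theorem is proved in Section \ref{section:split}.
We return to immersions in Section \ref{section:immersions}.

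\section{On restricted roots}\label{section:roots}

\subsection{Notation}

We refer to \cite{Helgason} for the standard facts in this paragraph and the next one.
Denote by $\theta$ the Cartan involution of $\fg$. The adjoint of $\ad x$ is $-\ad\theta x$, whence
\begin{equation}\label{eq:adjoint}
\ip{Y}{[z,w]}=\ip{[Y,w]}{z}\qquad (Y\in\fk,\ z,w\in\fp).
\end{equation}
Let $K$ be the connected group of automorphisms of $\fg$ with Lie algebra $\ad\fk$. We fix a maximal abelian subspace $\fa$ of $\fp$, so that $K\fa=\fp$.
By \eqref{eq:adjoint}, the centralizer of $x\in\fp$ in $\fp$ is $[\fk,x]^\perp$. Thus $\dim[\fk,x]\leq n-r$. In case of equality we say that $x$ is \textbf{regular},
and its centralizer is then a maximal abelian subspace. If $H\in\fa$ is regular, then $(g,H')\in K\times\fa\mapsto gH'$ is a submersion at $(1,H)$.

Let $\Phi\subset\fa^*$ be the restricted root system. It is irreducible, so each orbit of the Weyl group in $\Phi$ spans $\fa^*$.
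Each element of the Weyl group is induced by an element of $K$. We have
$$\fg=\fk_0\oplus\fa\oplus\bigoplus_{\lambda\in\Phi}\fg_\lambda,$$
where $\fk_0$ is the centralizer of $\fa$ in $\fk$. The components of $w\in\fg$ in $\fa$ and $\fg_\lambda$ are denoted by $w^0$ and $w^\lambda$.
We let $\fk_\lambda$ and $\fp_\lambda$ be the intersections of $\fg_\lambda+\fg_{-\lambda}$ with $\fk$ and $\fp$. They are exchanged bijectively by $\ad H$ when $H\in\fa$ and $\lambda(H)\neq 0$.

A \textbf{root line} is a line $\ell$ of $\fa^*$ that contains a root. We denote by $\fk_\ell$ and $\fp_\ell$ the sums of the spaces $\fk_\lambda$ and $\fp_\lambda$ over the roots in $\ell$.
Note that $\sum_\ell\dim\fk_\ell=n-r$.

Let $E\in\fg_\lambda$ be nonzero. Together with $\theta E$, it generates a subalgebra $\fs_E\simeq\mathfrak{sl}_2(\R)$, for which $\fg_\mu$ has weight $\ip{\mu}{\lambda^\vee}$.
Rescale $E$ so that $E$ and $-\theta E$ correspond to the two off-diagonal elementary matrices, and set
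$$\nu_E:=\exp\bigl(\tfrac{\pi}{2}\ad(E+\theta E)\bigr)\in K.$$
This automorphism commutes with $\theta$, agrees with $\theta$ on $\fs_E$, and induces on $\fa$ the reflection attached to $\lambda$.
Its square acts by $(-1)^j$ on the vectors of weight $j$. In an irreducible module with highest weight $2j$, it acts by $(-1)^j$ on the vectors of weight $0$.

\subsection{The systems of types $B$, $C$ and $BC$}\label{section:BC}

For these types we take the usual orthogonal basis $(e_1,\dots,e_r)$ of $\fa^*$, with dual basis $(H_1,\dots,H_r)$.
The roots $\pm e_i$, $\pm e_i\pm e_j$ and $\pm 2e_i$ are called \textbf{short}, \textbf{middle} and \textbf{long}, respectively.
With this terminology type $B$ has no long root and type $C$ has no short root. The system $B_2=C_2$ can be written in either way, and we will use both. Set
$$\fq_i:=\R H_i\oplus\fp_{2e_i},\qquad \fp_{ij}:=\fp_{e_i+e_j}\oplus\fp_{e_i-e_j},\qquad \fk_{ij}:=\fk_{e_i+e_j}\oplus\fk_{e_i-e_j}.$$
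We denote by $m$ the multiplicity of the middle roots, so that $\dim\fp_{ij}=2m$. The component of $w\in\fp$ in $\fq_i$ is denoted by $w_i$.

Assume that the type is $C$ or $BC$, and set
$$W_0:=\fp_{2e_1}\oplus\cdots\oplus\fp_{2e_r}.$$
The spaces $\fq_i$ are pairwise commuting Lie triple systems of constant curvature: for $u,u'$ in $\fq_i$, the bracket $[u,u']$ acts on $\fq_i$ as a fixed nonzero multiple of
$x\mapsto\ip{u'}{x}u-\ip{u}{x}u'$. The connected subgroup $K_i$ of $K$ with Lie algebra $[\fq_i,\fq_i]$ therefore acts on $\fq_i$ as $\SO(\fq_i)$.
It fixes $\fq_j$ pointwise for $j\neq i$, and it preserves $\fp_{ij}$, $\fk_{ij}$, $\fp_{e_i}$ and $\fk_{e_i}$. In particular,
\begin{equation}\label{eq:cayley}
\text{each $w\in\textstyle\bigoplus_i\fq_i$ is conjugate under $T:=K_1\cdots K_r$ to $\sum_i\frac{|w_i|}{|H_i|}H_i$.}
\end{equation}

In type $BC$, the subspace $\fp':=\fa\oplus W_0\oplus\bigoplus_{i<j}\fp_{ij}$ is a Lie triple system, and $[\fp',\fp']\oplus\fp'$ is a simple Lie algebra with root system $C_r$.
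Every solution restricts to a solution on $\fp'$.

We will use two concrete descriptions.
\begin{itemize}
\item In the Hermitian case, $J$ commutes with the action of $\fk$ and $[Jx,Jy]=[x,y]$. Moreover $\fp_{2e_i}=\R JH_i$,
$J\fp_{e_i}=\fp_{e_i}$ and $J\fp_{e_i-e_j}=\fp_{e_i+e_j}$ (see \cite{CCMoore}).
\item For $\Gr_r(\H^{2r+a})$, a pair $(A,B)\in\fk=\mathfrak{sp}(r+a)\oplus\mathfrak{sp}(r)$ acts on $\fp=\Mat_{r+a,r}(\H)$ by $x\mapsto Ax-xB$.
The space $\fq_i$ consists of the matrices supported at $(i,i)$, the real ones forming $\R H_i$ and the purely imaginary ones $\fp_{2e_i}$.
The spaces $\fp_{ij}$ and $\fk_{ij}$ correspond to the positions $(i,j)$ and $(j,i)$. The space $\fp_{e_i}$ corresponds to the positions $(l,i)$ with $l>r$,
and $\fk_{e_i}$ consists of the pairs $(A,0)$ with $A$ supported at the positions $(l,i)$ and $(i,l)$ with $l>r$.
\end{itemize}

\subsection{Three lemmas on centralizers}

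\begin{lemma}[Parity Lemma]\label{lemma:parity}
Let $X\in\fk_\lambda$ be nonzero, and let $v\in\fg$ commute with $X$. Then $v^\mu=0$ whenever $\ip{\mu}{\lambda^\vee}$ is odd.
\end{lemma}

\begin{proof}
Write $X=E+\theta E$ with $E\in\fg_\lambda$. Then $\nu_E^2$ fixes $v$ and acts by $-1$ on $\fg_\mu$.
\end{proof}

The next lemma deals with the roots about which the Parity Lemma says nothing.

\begin{lemma}\label{lemma:twoshort}
Assume that $\Phi$ has type $B$, $BC$ or $F_4$. Let $\lambda_1,\lambda_2$ be orthogonal roots of minimal length such that $\lambda_1\pm\lambda_2\in\Phi$.
Let $w\in\fp$ satisfy $w^{\lambda_1+\lambda_2}\neq 0$, and assume that $\ad w$ is injective on $\fk_{\lambda_1+\lambda_2}\oplus\fk_{\lambda_1-\lambda_2}$.
Then $\ad w$ is injective on $\fk_{\R\lambda_1}$ or on $\fk_{\R\lambda_2}$.
\end{lemma}

\begin{proof}
Suppose that $w$ commutes with nonzero elements $X_1\in\fk_{\R\lambda_1}$ and $X_2\in\fk_{\R\lambda_2}$.

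We first prove that $X_1\in\fk_{\lambda_1}$. Write $X_1=X'+X''$, with $X'=E+\theta E$ and $X''=G+\theta G$ for some $E\in\fg_{\lambda_1}$ and $G\in\fg_{2\lambda_1}$.
Set $\fu:=\fg_{\lambda_2-\lambda_1}\oplus\fg_{\lambda_2}\oplus\fg_{\lambda_2+\lambda_1}$ and $v:=w^{\lambda_2-\lambda_1}+w^{\lambda_2+\lambda_1}\neq 0$.
The components of $[X_1,w]$ in $\fu$ give
\begin{equation}\label{eq:string}
[X',v]=0\quad\text{and}\quad [X'',v]=-[X',w^{\lambda_2}].
\end{equation}
We claim that $[X'',v]=0$. For this we may assume that $E\neq 0$.

The automorphism $\sigma:=\nu_E^{-1}\theta$ fixes $\fs_E$ pointwise and preserves $\fg_{2\lambda_1}$.
The vector $z:=(\ad\theta E)^2G$ is fixed by $\nu_E$. It is orthogonal to $\fa$ because $(\ad E)^2\fa=0$, so it lies in $\fk_0$ and is also fixed by $\theta$.
As $(\ad\theta E)^2$ is injective on $\fg_{2\lambda_1}$, we get $\sigma G=G$, and hence $\nu_EX''=X''$.
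Now the $\fs_E$-module $\fu$ is a sum of trivial and adjoint modules, so the kernel of $\ad X'$ in $\fu$ is the fixed space of $\nu_E$.
This kernel is therefore invariant under $\ad X''$. By \eqref{eq:string}, the vector $[X'',v]$ lies both in the kernel and in the range of the skew-symmetric operator $\ad X'$,
so it is zero. The Parity Lemma for the root $2\lambda_1$ now yields $X''=0$.

The same argument applies to $X_2$, so $X_i=E_i+\theta E_i$ with $E_i\in\fg_{\lambda_i}$.
The bracket $[X_1,X_2]$ lies in $\fk_{\lambda_1+\lambda_2}\oplus\fk_{\lambda_1-\lambda_2}$ and commutes with $w$, so it vanishes.
Its root components show that $\fs_{E_1}$ and $\fs_{E_2}$ commute. Thus $\tau:=(\nu_{E_1}\nu_{E_2})^{-1}\theta$ fixes both subalgebras pointwise.
Moreover $\tau$ preserves each of $\fg_{\lambda_1+\lambda_2}$ and its orthogonal complement, and $\tau w=-w$. The nonzero vector
$$y:=[\theta E_1,[\theta E_2,w^{\lambda_1+\lambda_2}]]\in\fk_0\oplus\fa$$
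therefore satisfies $\tau y=-y$, as well as $\nu_{E_1}y=\nu_{E_2}y=-y$. Hence $\theta y=-y$, that is, $y\in\fa$.
This is absurd, because no nonzero vector of $\fa$ is reversed by two distinct reflections.
\end{proof}

\begin{lemma}\label{lemma:orbit}
Let $O$ be the set of all middle roots if $\Phi$ has type $B$, $C$ or $BC$, and an arbitrary Weyl orbit in $\Phi$ otherwise.
If $v\in\fp$ commutes with $\fk_\lambda$ for all $\lambda\in O$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\lambda\in O$ and $X\in\fk_\lambda$. Since $2\lambda\notin\Phi$, the component of $[X,v]$ in $\fp_\lambda$ is $[X,v^0]$. As $O$ spans $\fa^*$, we get $v^0=0$.
By \eqref{eq:adjoint} the space $[\fa,v]$ is orthogonal to $\fk_\lambda$, so $v^\lambda=0$.

Inspection of the root systems shows that each root $\mu\notin O$ either has an odd pairing with $\lambda^\vee$ for some $\lambda\in O$, or is the sum of two orthogonal roots
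$\lambda,\lambda'$ of $O$. In the first case $v^\mu=0$ by the Parity Lemma. In the second one, put $\mu':=\lambda-\lambda'$.
The component of $v$ in $\fp_\mu\oplus\fp_{\mu'}$ commutes with $\fk_\lambda+\fk_{\lambda'}$. As in \eqref{eq:cayley}, it can be moved into the plane of $\fa$ dual to $\Vect(\lambda,\lambda')$
by an element of $\exp\ad(\fk_\mu+\fk_{\mu'})$, and such an element preserves $\fk_\lambda+\fk_{\lambda'}$.
Both $\lambda$ and $\lambda'$ vanish at the resulting vector, which is therefore zero.
\end{proof}

\section{The kernel of a solution}\label{section:kernel}

In this section $\alpha$ is a solution and $k$ is its corank.

\subsection{An independence property}

The following fact goes back to Flanders \cite{Flanders}. We use the name and the formulation of \cite[Section 3.1]{dSP}.

\begin{lemma}[Tangent Space Lemma]
In a linear space of operators between finite-dimensional real vector spaces, let $u_0$ have the greatest rank. Then $u(\Ker u_0)\subseteq\im u_0$ for every $u$ in that space.
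\end{lemma}

Indeed, otherwise $u_0+tu$ would have greater rank than $u_0$ for small $t\neq 0$.

\begin{prop}\label{prop:kernel}
Let $H_0\in\fa$ be regular, and assume that $W:=\Ker\alpha_{H_0}$ has dimension $k$. For each root line $\ell$, set $\Theta_\ell:=\Vect[\fk_\ell,W]$.
\begin{enumerate}[(a)]
\item One has $\alpha(\fa,W)=0$. For all $H\in\fa$, $y\in\fp$ and $w\in W$,
\begin{equation}\label{eq:key}
\alpha_H^*\,\alpha(y,w)=[[H,y],w].
\end{equation}
\item The vector $\alpha(y,w)$ is the image of $[[H_0,y],w]$ under a fixed injective linear mapping, defined on $W^\perp$.
\item The sum of the spaces $\Theta_\ell$ is direct and orthogonal to $W$. In particular $[W,W]\subseteq\fk_0$.
\item If $\alpha(H_0,z)\in\Vect\alpha(\fp_\ell,W)$, then $z$ is orthogonal to $\Theta_{\ell'}$ for all $\ell'\neq\ell$.
\item One has $W\cap\fa=\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:adjoint}, identity \eqref{eq:key} holds whenever $\alpha(H,w)=0$, and in particular for $H=H_0$.
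By the Tangent Space Lemma, $\alpha(y,w)$ lies in $\im\alpha_{H_0}$, which $\alpha_{H_0}^*$ maps bijectively onto $W^\perp$.
This proves (b). Taking $y\in\fa$ in (b) gives (a).

Set $N_\ell:=\Vect\alpha(\fp_\ell,W)$, and let $\lambda_\ell$ be the element of $\ell$ with value $1$ at $H_0$.
By \eqref{eq:key}, we have $\alpha_H^*=\lambda_\ell(H)\,\alpha_{H_0}^*$ on $N_\ell$ for all $H\in\fa$.
Take $\xi=\alpha(H_0,z)$ in $N_\ell$ and $\xi'=\alpha(H_0,z')$ in $N_{\ell'}$. Since $[H,H_0]=0$, the Gauss equation gives $\ip{\alpha(H,z)}{\xi'}=\ip{\alpha(H,z')}{\xi}$, that is,
$$\lambda_{\ell'}(H)\ip{\xi}{\xi'}=\lambda_\ell(H)\ip{\xi}{\xi'}.$$
Hence the spaces $N_\ell$ are pairwise orthogonal. As $\Theta_\ell=\alpha_{H_0}^*N_\ell$, we obtain (d) and the first statement of (c).
The second statement of (c) follows from \eqref{eq:adjoint}.

Finally, if $w\in W\cap\fa$ then $\alpha(w,w)=0$, so \eqref{eq:gauss} gives $-|\alpha(w,y)|^2=|[w,y]|^2$ for all $y\in\fp$. Hence $w=0$.
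\end{proof}

Identity \eqref{eq:key} for $H=H_0$ and the inclusion $[W,W]\subseteq\fk_0$ are the basis of the method of Agaoka and Kaneda \cite{AK94,AK04}.

\subsection{General position}

For $g\in K$, the mapping $\alpha^g:(x,y)\mapsto\alpha(gx,gy)$ is again a solution with corank $k$. Set
$$W_g:=\{w\in\fp:\ \alpha^g(\fa,w)=0\}.$$
Since $K\fa=\fp$, there is a regular $H_0\in\fa$ such that some minor of order $n-k$ of $\alpha^g_{H_0}$ does not vanish identically on $K$.
Cramer's formulas then give $k$ analytic mappings $K\to\fp$ whose values form a basis of $\Ker\alpha^g_{H_0}=W_g$ wherever this minor is nonzero.
By continuity their values belong to $W_g$ for all $g$. We call their linear combinations the \textbf{sections}.

Consider the following finitely many integers attached to $W_g$:
\begin{itemize}
\item the ranks on $W_g$ of $w\mapsto w^\lambda$ and $w\mapsto\lambda(w^0)$, for each root $\lambda$;
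\item the dimension of $\Vect[\fk_\ell,W_g]$, and the greatest dimension of $[\fk_\ell,w]$ for $w\in W_g$, for each root line $\ell$;
\item in type $C$, the ranks on $W_g$ of $w\mapsto(w_i,w_j)$ and of the quadratic form $w\mapsto|w_i|^2-|w_j|^2$, for $i\neq j$.
\end{itemize}
They are ranks of matrices with analytic entries, and $K$ is connected. Thus there is a dense open subset of $K$ on which the chosen minor is nonzero and all these integers are constant.
We call its elements \textbf{generic}, and we say that $\alpha$ is in \textbf{general position} when $1$ is generic. This can always be achieved by replacing $\alpha$ with some $\alpha^g$.
We then write $W:=W_1$.

If $\nu\in K$ normalizes $\fa$, then $W_{g\nu}=\nu^{-1}W_g$. By choosing $g$ so that both $g$ and $g\nu$ are generic, we obtain:

\begin{lemma}[Symmetry Lemma]
If $\alpha$ is in general position, the above integers attached to $W$ are invariant under the action of the Weyl group on $\lambda$, $\ell$ and $\{i,j\}$.
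\end{lemma}

We will also need to differentiate the sections.

\begin{lemma}[Variation Lemma]
Let $\alpha$ be in general position, and let $V$ be a subspace of $\fp$ that includes $W_g$ for all $g$ near $1$.
For all $w\in W$ and $X\in\fk$, there is a vector $w_X\in[X,w]+V$ such that
\begin{equation}\label{eq:variation}
\alpha(H,w_X)=-\alpha([X,H],w)\quad\text{for all $H\in\fa$.}
\end{equation}
If $X\in\fk_\ell$, then $w_X$ is orthogonal to $\Theta_{\ell'}$ for all $\ell'\neq\ell$.
\end{lemma}

\begin{proof}
Take a section $g\mapsto w(g)$ with $w(1)=w$, and differentiate the identity $\alpha(gH,g\,w(g))=0$ at $g=1$ in the direction $X$.
The last statement follows from Proposition \ref{prop:kernel}(d).
\end{proof}

\section{Locating the kernel}\label{section:locate}

This section is devoted to the following result.

\begin{theo}\label{theo:locate}
Let $\alpha$ be a solution in general position with corank $k\geq 2$. Then $\Phi$ has type $C$ or $BC$, and $W\subseteq W_0$.
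\end{theo}

\subsection{Reduction to three cases}\label{section:reduction}

Let $\Sigma$ be the set of all roots $\mu$ such that $w^\mu\neq 0$ for some $w\in W$.
It is nonempty by Proposition \ref{prop:kernel}(e), and it is a union of Weyl orbits by the Symmetry Lemma.

Suppose that $\Phi$ has type $BC$ and that $\Sigma$ contains no short root. Then $W_g\subseteq\fp'$ for all $g$ near $1$.
Hence $\Ker\alpha_x$ is a $k$-dimensional subspace of $\fp'$ for all $x\in\fp'$ near $H_0$, so the restriction of $\alpha$ to $\fp'$ has corank $k$.
The theorem in type $C$, applied to the generic conjugates of this restriction, gives $W\subseteq W_0$ by continuity.

We may therefore assume that $\Sigma$ contains the short roots if the type is $BC$. We distinguish three cases.
\begin{description}
\item[Case 1.] The type is $C$, and $\Sigma$ is the set of all long roots.
\item[Case 2.] The type is $B$ or $BC$, and $\Sigma$ contains the short roots but not the middle ones. In type $B$ we also require that $w^0=0$ for all $w\in W$.
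\item[Case 3.] Neither of the above holds.
\end{description}
Outside Case 1, we write the system $B_2=C_2$ as $B_2$. We will rule out Case 3 and Case 2, and then conclude in Case 1.

\subsection{Case 3: a dimension count}

We choose two Weyl orbits $O$ and $O'$, with $O'\subseteq\Sigma$. If the type is $B$ or $BC$ and $\Sigma$ contains the short roots, we let $O$ consist of the middle roots and $O'$ of the short ones.
Otherwise $\Sigma$ includes an orbit that is an irreducible simply laced root system of rank $r$, and we take it for both $O$ and $O'$.

Join $\lambda\in O$ to $\mu\in O'$ when $\ip{\mu}{\lambda^\vee}$ is odd. The resulting bipartite graph is connected.
In the first situation this is because $e_i\pm e_j$ is joined to $e_i$ and $e_j$. In the second one it follows from irreducibility and the existence of a subsystem of type $A_2$.

\begin{claim}\label{claim:injective}
There is $w\in W$ such that $w^\mu\neq 0$ for all $\mu\in\Sigma$, and $\ad w$ is injective on $\fk_\ell$ for every root line $\ell$.
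\end{claim}

\begin{proof}
These conditions are Zariski-open, so we may treat the root lines one at a time. Take $w\in W$ with $w^\mu\neq 0$ for all $\mu\in\Sigma$.
The Parity Lemma settles all the root lines except the lines $\R e_i$ in types $B$ and $BC$, and the lines of the shorter roots in type $F_4$ when $\Sigma$ consists of the longer ones.

Assume that the type is $F_4$, or that $\Sigma$ contains the middle roots. Let $\lambda_1,\lambda_2$ be as in Lemma \ref{lemma:twoshort}.
We have just seen that $\ad w$ is injective on each of the spaces $\fk_{\lambda_1\pm\lambda_2}$, so it is injective on their sum by Proposition \ref{prop:kernel}(c).
Lemma \ref{lemma:twoshort} then settles one of the remaining lines, and the Symmetry Lemma settles the others.

The only possibility left is that the type is $B$ and $w\mapsto w^0$ is nonzero on $W$. By the Symmetry Lemma, for each $i$ we can choose $w\in W$ with $e_i(w^0)\neq 0$.
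For a nonzero $X\in\fk_{e_i}$, the component of $[X,w]$ in $\fp_{e_i}$ is then $[X,w^0]\neq 0$.
\end{proof}

Fix such a vector $w$. The integers $\varepsilon_\ell:=\dim\Theta_\ell-\dim\fk_\ell$ are nonnegative, and Proposition \ref{prop:kernel}(c) gives
$$\sum_\ell\varepsilon_\ell\leq(n-k)-(n-r)<r.$$
These integers are constant on the Weyl orbits, and each orbit has at least $r$ lines. Hence they all vanish, so
$$\Theta_\ell=[\fk_\ell,w]\quad\text{for all $\ell$.}$$
The sum $\Theta$ of these spaces has dimension $n-r$. Therefore $\Theta=[\fk,w]$, the vector $w$ is regular, and $\fa':=\Theta^\perp$ is a maximal abelian subspace. It includes $W$.

Since $k\geq 2$, we can choose $w'\in W$ outside $\R w$. The endomorphism $[X,w]\mapsto[X,w']$ of $\Theta$ is a real scalar on each root space of $\fa'$, so it is diagonalizable over $\R$.
It also preserves each $\Theta_\ell$.

Let $\lambda\in O$, and let $c$ be an eigenvalue of this endomorphism on $\Theta_{\R\lambda}$. Then $w'-cw$ commutes with a nonzero element of $\fk_\lambda$.
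The Parity Lemma gives $(w')^\mu=c\,w^\mu$ for every $\mu\in O'$ that is joined to $\lambda$. Thus $c$ is determined by any neighbor of $\lambda$.
By connectedness, $c$ depends neither on the chosen eigenvalue nor on $\lambda$. It follows that $w'-cw$ commutes with $\fk_\lambda$ for all $\lambda\in O$.
Lemma \ref{lemma:orbit} gives $w'=cw$, a contradiction. Hence Case 3 does not occur.

\subsection{Case 2: the short roots}

Here every $w\in W$ splits as $w=\sum_i\bigl(w_i+b_i(w)\bigr)$, with $w_i\in\fq_i$ and $b_i(w)\in\fp_{e_i}$. Fix $w\in W$ such that all the vectors $b_i:=b_i(w)$ are nonzero, and set
$$U_1:=[\fk_{e_1},b_2],\qquad U_2:=[\fk_{e_2},b_1],\qquad\Theta_\pm:=\Theta_{\R(e_1\pm e_2)}.$$
The spaces $U_1$ and $U_2$ are included in $\fp_{12}$. Let $\rho$ be the restriction of $\ad H_1\ad H_2$ to $\fp_{12}$. It equals $\pm1$ on $\fp_{e_1\pm e_2}$.

\begin{claim}\label{claim:U}
The space $U_1$ is orthogonal to $\rho U_1$, so $\dim U_1\leq m$. The kernel of $\ad b_2$ in $\fk_{12}$ is the orthogonal complement of $[H_1,U_1]$, so
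$\dim[\fk_{12},b_2]=\dim U_1$. The same statements hold with the two indices exchanged.
\end{claim}

\begin{proof}
For $E_1\in\fg_{e_1}$ and $E_2\in\fg_{e_2}$, we have
$$|[E_1,E_2]|^2-|[\theta E_1,E_2]|^2=\ip{[[E_1,\theta E_1],E_2]}{E_2}=0,$$
because $[E_1,\theta E_1]\in\R H_1$. Thus $\ip{u}{\rho u}=0$ for all $u\in U_1$, and the first statement follows by polarizing.
Next, $[\fk_{12},b_2]\subseteq\fp_{e_1}$. By \eqref{eq:adjoint}, the kernel in question is the orthogonal complement of $[\fp_{e_1},b_2]$.
The latter space is $[H_1,U_1]$ because $[H_1,b_2]=0$.
\end{proof}

\noindent\textbf{Subcase 2a. The components in the spaces $\fq_i$ vanish on $W$.}

We apply the Variation Lemma with $V=\bigoplus_i\fp_{e_i}$. Let $X\in\fk_{e_1}$ and $Y\in\fk_{e_2}$. The vector $[Y,w]$ is orthogonal to $w_X$ and to $V$, hence to $[X,w]$.
Moreover $[X,w]\in\fq_1+\sum_j\fp_{1j}$ and $[Y,w]\in\fq_2+\sum_j\fp_{2j}$. Therefore $U_1\perp U_2$.

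On the other hand, $Y\mapsto[Y,w]=[Y,b_1]+[Y,b_2]$ is injective on $\fk_{12}$, by the Parity Lemma and Proposition \ref{prop:kernel}(c).
By Claim \ref{claim:U}, this means that $[H_1,U_1]+[H_2,U_2]=\fk_{12}$. Applying $\ad H_1$, we get
$$U_1+\rho U_2=\fp_{12}.$$
Hence $U_1$ and $U_2$ both have dimension $m$, and so $U_2=U_1^\perp=\rho U_1$ in $\fp_{12}$. Then $U_1+\rho U_2=U_1$, a contradiction.

\medskip
Outside Subcase 2a the type is $BC$, and by the Symmetry Lemma each mapping $v\mapsto v_i$ is nonzero on $W$. Set
$$D:=(\Theta_+\oplus\Theta_-)\cap\fp_{12}.$$
We apply the Variation Lemma with $V=\bigoplus_i(\fq_i\oplus\fp_{e_i})$ and $X\in\fk_{e_1}$. The component of $w_X$ in $\fp_{12}$ is $[X,b_2]$, whence
\begin{equation}\label{eq:DU}
D\perp U_1.
\end{equation}
A space of type $BC$ and rank at least $2$ is a quaternionic Grassmannian or a Hermitian space.

\medskip
\noindent\textbf{Subcase 2b. Quaternionic Grassmannians.}

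Denote by $E_{ij}$ the matrix units. Since $b_2\neq 0$, we have $U_1=\H E_{12}$. Take $v\in W$ whose diagonal entries $a_1,\dots,a_r$ satisfy $a_2\neq 0$.
The element $(E_{12}-E_{21},0)$ of $\fk_{12}$ maps $v$ to $a_2E_{12}-a_1E_{21}$. This vector lies in $D$, which contradicts \eqref{eq:DU}.

\medskip
\noindent\textbf{Subcase 2c. Hermitian spaces.}

We view $\fp$ as a complex vector space by means of $J$, and we write $v_i=z_i(v)H_i$ with $z_i(v)\in\C$ for $v\in W$.
Note that $[zH_i,b]=[H_i,\overline zb]$ for all $z\in\C$ and $b\in\fp$. For $v,v'$ in $W$, the component of $[v,v']$ in $\fk_{e_i}$ vanishes, so
$\overline{z_i(v)}\,b_i(v')=\overline{z_i(v')}\,b_i(v)$. Hence there are nonzero vectors $c_i\in\fp_{e_i}$ such that
\begin{equation}\label{eq:bz}
b_i(v)=\overline{z_i(v)}\,c_i\quad\text{for all $v\in W$.}
\end{equation}

The element $Z:=[H_2,JH_2]$ acts by $-2J$ on $\fp_{e_2}$ and by $0$ on $\fp_{e_1}$, and it normalizes $\fk_{12}$.
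Hence $[Y,Jb_2]=\frac12[[Z,Y],b_2]$ for all $Y\in\fk_{12}$. By \eqref{eq:bz} we deduce that $[\fk_{12},b_2(W)]\subseteq[\fk_{12},b_2]$, and likewise for $b_1$. Thus
$$\Theta_+\oplus\Theta_-\subseteq\fp_{12}\oplus[\fk_{12},b_2]\oplus[\fk_{12},b_1].$$
Claim \ref{claim:U} and \eqref{eq:DU} now give
\begin{equation}\label{eq:3m}
\dim\Theta_++\dim\Theta_-\leq\dim D+\dim U_1+\dim U_2\leq 3m.
\end{equation}

By \eqref{eq:bz}, the mapping $(z_1,\dots,z_r)$ is injective on $W$. After renumbering, there is thus a real plane $P\subseteq W$ on which $(z_1,z_2)$ is injective.
Choose a sign so that $z_1\pm z_2$ is nonzero on $P$, and consider the linear mapping
$$\fk_{e_1\pm e_2}\otimes P\longrightarrow\Theta_\pm,\qquad X\otimes v\longmapsto[X,v].$$
The component of $[X,v]$ in $\fp_{12}$ is $(z_1\pm z_2)(v)\,[X,H_1]$. Since $\fp_{12}=\fp_{e_1\pm e_2}\oplus J\fp_{e_1\pm e_2}$, the kernel of our mapping is included in
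$\fk_{e_1\pm e_2}\otimes\bigl(P\cap\Ker(z_1\pm z_2)\bigr)$, and so it consists of pure tensors.
If $[X,v]=0$ with $X\neq 0$, the Parity Lemma gives $b_1(v)=b_2(v)=0$, whence $v=0$. The mapping is therefore injective.
By the Symmetry Lemma, both $\Theta_+$ and $\Theta_-$ have dimension at least $2m$, which contradicts \eqref{eq:3m}.

Hence Case 2 does not occur.

\subsection{Case 1: the long roots}

Here $W\subseteq\bigoplus_i\fq_i$, and we must prove that $w^0=0$ for all $w\in W$. Suppose the contrary.
By the Symmetry Lemma, $w\mapsto e_i(w^0)$ is nonzero on $W$ for each $i$. The inclusion $[W,W]\subseteq\fk_0$ gives
$e_i(w^0)\,v^{2e_i}=e_i(v^0)\,w^{2e_i}$ for all $v,w$ in $W$. Hence the projection of $W$ on $\fq_i$ is a line
$$L_i=\R(H_i+u_i),\quad\text{with $u_i\in\fp_{2e_i}$ nonzero.}$$
Since $k\geq 2$, the projection $W\to L_i\oplus L_j$ is surjective for some pair of distinct indices, and hence for all of them.
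For $g$ near $1$, let $L_i(g)$ be the corresponding lines for $W_g$.

\begin{claim}\label{claim:lines}
One has $L_i(g)=L_i$ for all $i$ and all $g\in T$ near $1$.
\end{claim}

\begin{proof}
Let $i\neq j$. Each space $[\fk_{e_i\pm e_j},L_i]$ has dimension $m$, and so does each space $[\fk_{e_i\pm e_j},L_j]$.
The spaces $\Theta_{\R(e_i+e_j)}$ and $\Theta_{\R(e_i-e_j)}$ are independent subspaces of $\fp_{ij}$, so both have dimension $m$, and
$$[\fk_{e_i-e_j},L_i]=[\fk_{e_i-e_j},L_j].$$
The left-hand side is the graph of the mapping $[X,H_i]\mapsto[X,u_i]$ from $\fp_{e_i-e_j}$ to $\fp_{e_i+e_j}$.
It determines $u_i$, because by \eqref{eq:cayley} the operator $\ad u$ is injective on $\fk_{ij}$ for every nonzero $u\in\fq_i$. Thus $L_j$ determines $L_i$.

Now take $w\in W$ with $w_i=0$ and $w_j\neq 0$. By Proposition \ref{prop:kernel}(b) we have $\alpha(\fq_i,w)=0$, so $w\in W_g$ for all $g\in K_i$.
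For $g\in K_i$ near $1$, this gives $L_j(g)=L_j$ for all $j\neq i$, and then $L_i(g)=L_i$.
We conclude by applying this to the factors of $T$ one after the other.
\end{proof}

If $g\in K_1$ fixes $H_1$, then $W_g=g^{-1}W$. By Claim \ref{claim:lines}, all such elements $g$ near $1$ fix $u_1$, and this forces $\dim\fp_{2e_1}=1$.
So the spaces $\fq_i$ are planes, on which $T$ acts by rotations. Choose $h\in T$ such that $hH_i\in L_i$ for all $i$.

By Claim \ref{claim:lines} and analyticity, every section maps $T$ into $\bigoplus_iL_i$. A section that is nonzero at $1$ is nonzero on a dense subset of $T$.
Normalizing its values and passing to a limit at $h$, we find a nonzero $v\in\bigoplus_ihL_i$ such that $\alpha(h\fa,v)=0$.

Take $w\in W$ with all $w_i$ nonzero. As $w\in h\fa$, we have $\alpha(v,w)=0$, and \eqref{eq:key} gives $[[H_i,v_i],w_i]=0$ for all $i$. Hence $v_i\in\R H_i$ for all $i$.
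For some $i$ we therefore have $h^2H_i\in\R H_i$. The rotation $h$ of $\fq_i$ then has an angle that is a multiple of $\pi/2$, which is incompatible with the form of $L_i$.

This completes the proof of Theorem \ref{theo:locate}.

\section{Splitting off the standard solution}\label{section:split}

In this section $\Phi$ has type $C$ or $BC$.

\subsection{Special solutions}

\begin{Def}
A solution $\alpha_0$ is \textbf{special} when $\alpha_0(gH,gw)=0$ for all $g\in K$, $H\in\fa$ and $w\in W_0$.
\end{Def}

The standard solutions are special. As they are equivariant, it suffices to check this for $g=1$. In the Hermitian case $W_0=J\fa$.
For $\Sp(r)$, the spaces $\fa$ and $W_0$ consist of the diagonal matrices with entries in $\R i$ and in $\R j+\R k$, respectively.
For the Grassmannians they consist of the real and of the purely imaginary diagonal matrices. In each case the formula of Section \ref{section:standard} gives $\alpha_0(\fa,W_0)=0$.

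Let $\alpha_0$ be special. By letting $g$ range over $T$ we find $\alpha_0(\fq_i,\fq_j)=0$ for $i\neq j$, and $\alpha_0(u,u')=0$ for orthogonal vectors $u,u'$ of $\fq_i$.
Hence there are vectors $\xi_1,\dots,\xi_r$ such that
\begin{equation}\label{eq:xi}
\alpha_0(u,u')=\sum_i\ip{u_i}{u'_i}\,\xi_i\quad\text{for all $u,u'$ in $\textstyle\bigoplus_i\fq_i$.}
\end{equation}
By differentiating the defining identity, we also get
\begin{equation}\label{eq:equivariance}
\alpha_0([X,H],w)=-\alpha_0(H,[X,w])\qquad(X\in\fk,\ H\in\fa,\ w\in W_0).
\end{equation}
Thus $\alpha_0(\fp,W_0)\subseteq\alpha_0(H_0,\fp)$. As in the proof of Proposition \ref{prop:kernel}(b), it follows that for $w\in W_0$
the vector $\alpha_0(y,w)$ is the image of $[[H_0,y],w]$ under a fixed injective linear mapping.

In view of Theorem \ref{theo:locate}, the splitting theorem is a consequence of the next result.

\begin{prop}\label{prop:split}
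Let $\alpha:\fp\times\fp\to N$ be a solution with corank at least $2$, and let $\alpha_0$ be a special solution whose values span a space $N_0$.
Then $\alpha=\iota\circ\alpha_0+\alpha'$, where $\iota:N_0\to N$ is a linear isometric embedding and $\alpha'$ is a flat form with values in $\iota(N_0)^\perp$.
\end{prop}

\subsection{The quartic form}

We may assume that $\alpha$ is in general position. Whatever we prove under this assumption also holds for the pair $(\alpha^g,\alpha_0^g)$, for every generic $g$.
By Theorem \ref{theo:locate} and the Symmetry Lemma, $W\subseteq W_0$ and each mapping $w\mapsto w_i$ is nonzero on $W$. Set
$$F(x,y,z,u):=\ip{\alpha(x,y)}{\alpha(z,u)}-\ip{\alpha_0(x,y)}{\alpha_0(z,u)}.$$
As $\alpha$ and $\alpha_0$ both satisfy \eqref{eq:gauss}, the form $F$ is symmetric in its four variables. It vanishes as soon as one variable lies in $\fa$ and another one in $W$.
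We will prove the following stronger fact.

\begin{claim}\label{claim:radical}
One has $F(w,-,-,-)=0$ for all $w\in W$.
\end{claim}

Let us first derive Proposition \ref{prop:split} from it. We view $\alpha$ and $\alpha_0$ as linear mappings on the symmetric square $S^2\fp$, and $F$ as a bilinear form on it, with radical $R$.
Let $w\in W$ have all its components $w_i$ nonzero. By the claim and \eqref{eq:xi}, the space $\alpha_0(R)$ contains $\alpha_0(w,w_i)=|w_i|^2\xi_i$ for all $i$.
Hence it contains $\alpha_0(H,H)$ for all $H\in\fa$. In the same way it contains $\alpha_0(gH,gH)$ for all generic $g$, and so $\alpha_0(R)=N_0$.

For $t\in R$ we have $|\alpha(t)|=|\alpha_0(t)|$. The rule $\iota(\alpha_0(t)):=\alpha(t)$ for $t\in R$ therefore defines a linear isometric embedding of $N_0$ in $N$.
For $s\in S^2\fp$ and $t\in R$,
$$\ip{\alpha(s)-\iota(\alpha_0(s))}{\alpha(t)}=F(s,t)=0.$$
Hence $\alpha':=\alpha-\iota\circ\alpha_0$ has its values in $\iota(N_0)^\perp$. Then $F(x,y,z,u)=\ip{\alpha'(x,y)}{\alpha'(z,u)}$, and $\alpha'$ is flat because $F$ is symmetric.

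\subsection{The convexity argument}\label{section:convexity}

Let $w\in W$ and $X\in\fk$. The Variation Lemma with $V=W_0$ gives a vector $w_X\in[X,w]+W_0$.
By \eqref{eq:equivariance}, identity \eqref{eq:variation} holds for $\alpha_0$ as well as for $\alpha$. Hence, for all $H\in\fa$,
\begin{equation}\label{eq:Fvariation}
F(H,w_X,-,-)=-F([X,H],w,-,-).
\end{equation}
In particular,
\begin{equation}\label{eq:hessiankernel}
F(H,H,w_X,-)=0.
\end{equation}

\begin{lemma}\label{lemma:convex}
Assume that, in every general position, there are a vector $w\in W$ and a subspace $Q\supseteq W_0$ such that $[\fk,w]+Q=\fp$,
and $F(H,H,v,v)\geq 0$ for all $H\in\fa$ and $v\in Q$. Then Claim \ref{claim:radical} holds.
\end{lemma}

\begin{proof}
Every $z\in\fp$ can be written $z=w_X+v$ with $v\in Q$. By \eqref{eq:hessiankernel} we get $F(H,H,z,z)=F(H,H,v,v)\geq 0$.
The vectors $gH$, with $g$ generic and $H\in\fa$, are dense in $\fp$. Hence the quartic form $f(x):=F(x,x,x,x)$ is convex.

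Now let $w$ be any vector of $W$, and write $w=[X,H_0]$ with $X\in\fk$. By \eqref{eq:Fvariation}, $f(w)=-F(H_0,w_X,w,w)=0$.
For $x\in\fp$ and $0<t<1$, convexity gives
$$f(x+w)\leq(1-t)f\Bigl(\frac{x}{1-t}\Bigr)+tf\Bigl(\frac wt\Bigr)=(1-t)^{-3}f(x).$$
Hence $f(x+w)\leq f(x)$. The same holds for $-w$, so $f$ is invariant under the translations of $W$. This is Claim \ref{claim:radical}.
\end{proof}

\subsection{End of the proof in type $C$}

Suppose first that none of the quadratic forms $|w_i|^2-|w_j|^2$, with $i\neq j$, vanishes on $W$. This condition does not depend on the general position.
By \eqref{eq:cayley}, the space $W$ then contains a regular vector $w$. Its centralizer is $\Vect(w_1,\dots,w_r)\subseteq W_0$, so $[\fk,w]+W_0=\fp$.
Moreover $F(H,H,v,v)=|\alpha(H,v)|^2$ for all $v\in W_0$. Hence Lemma \ref{lemma:convex} applies with $Q=W_0$.

Otherwise, the Symmetry Lemma shows that
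\begin{equation}\label{eq:diagonal}
|w_1|=\cdots=|w_r|\quad\text{for all $w\in W$.}
\end{equation}
Fix a nonzero $w\in W$, and consider the trilinear form $C:=F(w,-,-,-)$. The operators $\alpha(-,w)$ and $\alpha_0(-,w)$ have the same kernel
$$S:=\{y\in\fp:\ [[H_0,y],w]=0\},$$
and $S$ lies in the radical of $C$. Denote by $\fz$ the centralizer of $w$ in $\fp$. We will prove that $C$ vanishes on $\fz$ and that $\fz+S=\fp$. Together these give $C=0$.

\medskip
\noindent\textbf{The form $C$ vanishes on $\fz$.}
Set $\fa':=\Vect(w_1,\dots,w_r)$, a maximal abelian subspace that contains $w$. Since $k\geq 2$, there is $w'\in W$ orthogonal to $w$ with $|w'|=|w|$.
Polarizing \eqref{eq:diagonal} shows that $w'_i\perp w_i$ for all $i$. As $\fq_i$ has constant curvature, we obtain
$$[[H_0,w_i],w']=0\quad\text{and}\quad[[H_0,w_i],w]=[[H_0,w'_i],w'].$$
Therefore $\alpha(\fa',w')=0$ and $\alpha(w_i,w)=\alpha(w'_i,w')$, and the same identities hold for $\alpha_0$. For all $x\in\fa'$ it follows that
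$$C(w_i,x,x)=F(w',w'_i,x,x)=F(w',x,w'_i,x)=0.$$
Thus $C(x,x,x)=0$ for all $x\in\fa'$.

Now let $g\in K$ be near $1$ and fix $w$. Then $\alpha_0(g\fa,w)=0$, so $g\fa\subseteq S$ and hence $w\in W_g$.
The above, applied to $(\alpha^g,\alpha_0^g)$, gives $C(gx,gx,gx)=0$ for all $x\in\fa'$.
The space $\fz$ is the sum of $\fa'$ and of the root spaces of $\fa'$ whose roots vanish at $w$, so these vectors $gx$ fill a nonempty open subset of $\fz$. Hence $C$ vanishes on $\fz$.

\medskip
\noindent\textbf{One has $\fz+S=\fp$.}
The vector $w_i$ lies in $\fz$, and its orthogonal complement in $\fq_i$ lies in $S$.
Next, by \eqref{eq:cayley} and \eqref{eq:diagonal}, the kernels of $\ad w$ in $\fp_{ij}$ and in $\fk_{ij}$ have dimension $m$.
Thus $\fz\cap\fp_{ij}$ and $S\cap\fp_{ij}$ both have dimension $m$, and it remains to see that they intersect trivially.

Let $y$ belong to both. By \eqref{eq:key}, $w$ commutes with $[H_i,y]$. It also commutes with $y$, so $y$ commutes with $[H_i,w]$, which is a nonzero element of $\fk_{2e_i}$.
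The Parity Lemma gives $y=0$.

\medskip
This proves Claim \ref{claim:radical}, and hence Proposition \ref{prop:split}, in type $C$.

\subsection{End of the proof in type $BC$}

As seen in Section \ref{section:reduction}, the restriction of $\alpha$ to $\fp'$ has corank $k$. The restriction of $\alpha_0$ to $\fp'$ is special.
By Proposition \ref{prop:split} in type $C$, there is a flat form $\alpha'$ on $\fp'$ such that
$$F(H,H,v,v)=F(H,v,H,v)=|\alpha'(H,v)|^2\geq 0\qquad(H\in\fa,\ v\in\fp').$$
Take $w\in W$ with all $w_i$ nonzero. By \eqref{eq:cayley} we have $[\fk_{e_i},w]=\fp_{e_i}$ for all $i$, so $[\fk,w]+\fp'=\fp$.
Hence Lemma \ref{lemma:convex} applies with $Q=\fp'$.

The proofs of Proposition \ref{prop:split} and Theorem \ref{theo:splitting} are now complete.

\section{Isometric immersions}\label{section:immersions}

\subsection{Proof of Theorem \ref{theo:main}}

Consider a local isometric immersion of $M$ with codimension $p\leq n-2$. At each point, its second fundamental form is a solution with corank at least $2$.
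By Theorem \ref{theo:splitting}, the space $M$ locally belongs to one of the three families of Section \ref{section:standard}, and $p\geq p_0$.
Conversely, if $p_0\leq n-2$ then the standard embedding has codimension at most $n-2$.

It remains to decide when $p_0\leq n-2$. This always holds for $\Sp(r)$, and for $\Gr_r(\H^{2r+a})$ it means that $a(2a-1)<2r$.
For the Hermitian spaces the values of $p_0-n$ are as follows.
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$M$ & $p_0-n$ & $M$ & $p_0-n$\\
\hline
$\Sp(r)/\Un(r)$ & $-r$ & complex quadric $Q^s$, $s\geq 3$ & $(s^2-5s+2)/2$\\
$\Gr_r(\C^{2r+a})$ & $a^2-1$ & type E\,III & $14$\\
$\SO(2s)/\Un(s)$ & $s$ & type E\,VII & $25$\\
\hline
\end{tabular}
\end{center}
Only $\Sp(r)/\Un(r)$ and $Q^3=\Sp(2)/\Un(2)$ qualify. This proves (a) and the first statement of (b).

Finally, let $p=p_0$. By Theorem \ref{theo:splitting}, at each point there is a linear isometry between the normal spaces of the standard embedding and of the given immersion
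that matches their second fundamental forms. It is unique, and it depends smoothly on the point, because the values of $\alpha_0$ span $N_0$.
Nomizu's theorem \cite{Nomizu} states that two isometric immersions of a connected manifold in a Euclidean space are congruent when their second fundamental forms
span the normal spaces and correspond under an isometry of the normal bundles. This proves the rigidity statement.

\subsection{Proof of Corollary \ref{cor:values}}

By Theorem \ref{theo:main}, we have $\cl(M)=p_0$ whenever $M$ has a standard embedding with $p_0\leq n-1$.
This condition holds for $\Gr_r(\H^{2r+a})$ when $a(2a-1)\leq 2r$, and for $\Gr_r(\C^{2r})$.
The ambient spaces have dimensions $2s^2-s-1$ and $4r^2-1$, respectively, which proves (a) and (b).

In (c), the lower bound comes from Theorem \ref{theo:main}. For the upper bound, the product $M\times\R$ is locally isometric to one of the symmetric $R$-spaces
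$$\Un(r+1)/\mathrm{O}(r+1),\qquad\Un(r+1),\qquad\Un(2r+2)/\Sp(r+1),\qquad(S^1\cdot E_6)/F_4.$$
Each of them has dimension $n+1$ and is isometrically embedded in $\C^{n+1}$, as the Shilov boundary of a bounded symmetric domain of tube type (see \cite{Kobayashi} for these embeddings).
Hence $M$ has a local isometric immersion in $\R^{2n+2}$.

\end{document}
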